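\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{theoSec}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}
\newcommand{\KK}{\mathscr{KK}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\triangleright}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
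\DeclareMathOperator{\Pol}{Pol}

\title{\textbf{The Baum-Connes property for quantum semi-direct and bicrossed products with torsion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F=\Gamma\ltimes\G$ be a quantum semi-direct product. With no assumption on torsion, we prove that $\wh\F$ satisfies the Baum-Connes property if and only if $\Gamma$ and the duals of $\Lambda\ltimes\G$, for $\Lambda<\Gamma$ finite cyclic, satisfy it. We prove that $\wh\F$ satisfies the strong property if and only if $\Gamma$ is torsion-free and both $\Gamma$ and $\wh\G$ satisfy the strong property. Torsion-freeness is forced by an example: for each prime $p$ there is a $\Z/p$-$C^*$-algebra which is not equivariantly $KK$-contractible, although the algebra and its crossed product are $KK$-contractible. The dual of an arbitrary compact bicrossed product $\Gamma\bowtie G$ satisfies the Baum-Connes property if and only if $\Gamma$ does; in particular the dual of every compact group satisfies it. The dual of a quantum direct product satisfies it if and only if the duals of both factors do.
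\end{abstract}

\section{\textsc{Introduction}}

A countable group $\Gamma$ has the \emph{Baum-Connes property} if the assembly map $\mu^\Gamma_B:K^{top}_*(\Gamma;B)\to K_*(\Gamma\ltimes_r B)$ is bijective for every $\Gamma$-$C^*$-algebra $B$. R.~Meyer and R.~Nest \cite{MN1} described this map as a localization in the equivariant Kasparov category, and in that form it makes sense for discrete quantum groups. The role of finite subgroups is then played by the actions of the compact dual on finite dimensional $C^*$-algebras. At first the construction was available only for torsion-free quantum groups. Y.~Arano and A.~Skalski \cite{AS} have since carried it out in general, and we use their assembly map.

For classical groups, the behaviour of the property under extensions is due to J.~Chabert \cite{Ch}, H.~Oyono-Oyono \cite{Oy}, and J.~Chabert and S.~Echterhoff \cite{CE}. R.~Martos \cite{M1} obtained a quantum counterpart for a semi-direct product $\F=\Gamma\ltimes\G$: if $\wh\F$, $\Gamma$ and $\wh\G$ are torsion-free, then $\wh\F$ has the property exactly when $\Gamma$ and $\wh\G$ have it. He expected an extension to semi-direct products and compact bicrossed products with torsion, and observed that a bicrossed product with torsion-free dual is already semi-direct. For the strong property he obtained the passage from $\wh\F$ to $\Gamma$ and $\wh\G$. For direct products he treated coefficients of the form $A\otimes B$, under strong Baum-Connes hypotheses. Later he proved that both properties pass to arbitrary discrete quantum subgroups \cite{M2}, and studied direct products further through the K\"unneth formula \cite{M3}.

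\bigskip
In this article we drop the torsion-freeness hypotheses and prove the following.
\begin{enumerate}[i)]
\item The dual of $\Gamma\ltimes\G$ has the Baum-Connes property if and only if $\Gamma$ has it and the dual of $\Lambda\ltimes\G$ has it for every finite cyclic $\Lambda<\Gamma$ (Theorem \ref{theo.Semi}). This comes from a comparison of assembly maps, for fixed coefficients, which applies to non-split extensions of $\Gamma$ as well (Theorem \ref{theo.Graded}).
\item The dual of $\Gamma\ltimes\G$ has the strong property if and only if $\Gamma$ is torsion-free and $\Gamma$, $\wh\G$ have the strong property (Theorem \ref{theo.Strong}).
\item The dual of a compact bicrossed product $\Gamma\bowtie G$ has the Baum-Connes property if and only if $\Gamma$ has it (Theorem \ref{theo.Bicrossed}). No condition on $G$ or on finite subgroups is needed.
\item The dual of $\G\times\HH$ has the Baum-Connes property if and only if $\wh\G$ and $\wh\HH$ have it (Theorem \ref{theo.Direct}). The property is also closed under extensions of discrete quantum groups with torsion-free quotient (Theorem \ref{theo.Extension}).
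\end{enumerate}

Two ingredients have independent interest. The first, needed for (ii), is that the strong property in the quantum sense \emph{fails} for $\Z/p$ (Theorem \ref{theo.Zp}). The proof adapts G.~Skandalis's argument \cite{Sk} against $K$-nuclearity. It also gives a negative answer to a question of R.~Meyer and G.~Nadareishvili \cite{MNa} on the equivariant bootstrap class.

The second, needed for (iii), is that the dual of every compact group has the Baum-Connes property (Theorem \ref{theo.Compact}). Meyer and Nest \cite{MN2} proved the strong property for connected groups. An extension to disconnected groups is announced in a footnote of \cite{DMN}, but we know of no published proof. With the definitions recalled below, the strong property fails for every disconnected group (Corollary \ref{cor.StrongFails}). To pass from compact groups to bicrossed products we use K.~Kitamura's partial Pontryagin duality \cite{Ki}.

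\bigskip
One question is left open. We do not know whether, in (i), it is enough to assume the property for $\Gamma$ and $\wh\G$. By (i), (iii) and (iv), it is enough if $\Gamma$ is torsion-free, if $\G$ is a classical compact group, or if the finite subgroups of $\Gamma$ act trivially. By (ii) the analogous statement for the strong property is false, and so is the statement for fixed coefficients \cite{Me2}. The general question includes the classical problem of passing the Baum-Connes property from a group to its semi-direct products with finite cyclic groups, which to our knowledge is unsolved.

\section{\textsc{Preliminary results}}

\subsection{Notations and conventions}

Groups are second countable, $C^*$-algebras other than multiplier algebras are separable, and Hilbert modules are countably generated. The symbol $\otimes$ denotes the minimal tensor product. A $C^*$-algebra is called \emph{elementary} if it is a $c_0$-sum of algebras of compact operators; subalgebras of elementary algebras are elementary.

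Compact quantum groups $\G$ have countable dual and are taken in reduced form. A $\G$-$C^*$-algebra is a $C^*$-algebra $A$ with an injective continuous action $\delta:A\to A\otimes C(\G)$. If $H$ is a unitary representation of $\G$, then $H\otimes A$ carries the tensor product action and $\K(H)\otimes A=\K(H\otimes A)$ carries the induced one. We put $H_\G:=L^2(\G)^{\oplus\infty}$.

By Baaj-Skandalis duality \cite{BS}, the functor $A_0\mapsto\wh\G\ltimes_rA_0$ is an equivalence of triangulated categories $\KK^{\wh\G}\to\KK^{\G}$, the side on which $\wh\G$ acts being chosen accordingly. It turns $K_*(\wh\G\ltimes_r\,\cdot\,)$ into the $K$-theory of the underlying algebra. We work in $\KK^\G$ throughout.

Functors between Kasparov categories are obtained from the universal property (\cite[Theorem 4.4]{NV}, \cite{MN1}), in the following form. Suppose that a functor on equivariant $C^*$-algebras commutes with countable direct sums and with $C_0(X)\otimes\,\cdot\,$, and that it preserves full invariant corners and extensions with an equivariant completely positive contractive section. Then it induces a triangulated functor compatible with countable direct sums. The functors below preserve such extensions because they are also defined on equivariant completely positive maps.

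A \emph{discrete quantum subgroup} $\wh\HH<\wh\G$ is given by a Hopf $*$-subalgebra $\Pol(\HH)\subset\Pol(\G)$. Every $\HH$-$C^*$-algebra is then a $\G$-$C^*$-algebra. A \emph{closed quantum subgroup} $\mathbb K<\G$ is given by a surjection of Hopf $*$-algebras $\Pol(\G)\to\Pol(\mathbb K)$. Every $\G$-$C^*$-algebra is then a $\mathbb K$-$C^*$-algebra. Neither operation changes the underlying algebra.

\subsection{Torsion actions}

A \emph{torsion action} of $\G$ is an ergodic action on a finite dimensional $C^*$-algebra. One calls $\wh\G$ \emph{torsion-free} if every torsion action is equivariantly Morita equivalent to $\C$.

\begin{lem}\label{lem.Elementary}
An elementary $\G$-$C^*$-algebra $C$ is equivariantly Morita equivalent to a countable direct sum of torsion actions.
\end{lem}
\begin{proof}
The fixed point algebra $C^\G$ is elementary and contains an approximate unit of $C$. If $f$ is a minimal projection of $C^\G$, then $fCf$ is a torsion action. Choose a maximal family of such projections with $f_iCf_j=0$ for $i\neq j$. The ideals $I_i$ generated by the $f_i$ are invariant and orthogonal, and $I_i$ is equivariantly Morita equivalent to $f_iCf_i$. For any minimal projection $f\in C^\G$, some $fI_if$ is non-zero by maximality. It is an invariant ideal of the ergodic algebra $fCf$, so it contains $f$. Hence $C=\bigoplus_iI_i$.
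\end{proof}

Let $T$ be a finite dimensional $\G$-$C^*$-algebra. A \emph{$T$-$A$-correspondence} is an equivariant Hilbert $A$-module with a covariant unital representation of $T$. For $A=\C$ we speak of a \emph{$T$-module}; these are direct sums of finite dimensional irreducible ones. Fix a faithful invariant state on $T$, and let $H_T:=L^2(T)\otimes H_\G$, with $T$ acting on the first factor.

\begin{lem}\label{lem.Absorption}
Every $T$-$A$-correspondence $\E$ is a direct summand of $H_T\otimes A$.
\end{lem}
\begin{proof}
The map $m:L^2(T)\otimes\E\to\E$, $t\otimes\xi\mapsto t\xi$, is equivariant, $T$-linear, adjointable and surjective. So $v:=m^*(mm^*)^{-1/2}$ embeds $\E$ as a direct summand of $L^2(T)\otimes\E$. By the equivariant stabilization theorem \cite{Ve}, the equivariant Hilbert module $\E$ is a direct summand of $H_\G\otimes A$.
\end{proof}

We write $\K^\G_T(\E)$ for the equivariant $T$-linear compact operators on $\E$, and put
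$$J_T(A)=J^\G_T(A):=\K_T^\G(H_T\otimes A).$$
Let $E$ be the Haar expectation of $\K(H_T)\otimes A$ onto its fixed points, and let $v$ be the above isometry for $\E=H_T\otimes A$. Since $(1\otimes x)v=vx$ for $T$-linear $x$, the map
\begin{equation}\label{eq.Expectation}
x\longmapsto v^*(1\otimes E(x))v
\end{equation}
is a conditional expectation onto $J_T(A)$, natural in $A$. If $p\in M(A)$ is a full invariant projection, Lemma \ref{lem.Absorption} for $pAp$ shows that $H_T\otimes A$ is a direct summand of $H_T\otimes pA$. Hence $1\otimes p$ is full in $J_T(A)$. Thus $J_T$ is a triangulated functor $\KK^\G\to\KK$. If $\G$ acts trivially on $B$, then $J_T(A\otimes B)=J_T(A)\otimes B$.

The next result is due to Arano and Skalski \cite[Section 4]{AS}, who use another model for $J_T$.

\begin{pro}\label{pro.Adjunction}
There is a natural isomorphism $KK^\G(T\otimes B,A)\cong KK(B,J_T(A))$.
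\end{pro}
\begin{proof}
By Lemma \ref{lem.Absorption} there is a projection $f\in J_T(T)$ with $f(H_T\otimes T)\cong T$ as $T$-$T$-correspondences. The unit is $b\mapsto f\otimes b$. The counit is $H_T\otimes A$, on which $T\otimes J_T(A)$ acts by compact operators. The two composites in the triangle identities are represented by $f(H_T\otimes T)\otimes B\cong T\otimes B$ and by
$$\K^\G_T\big(H_T\otimes A,\ f(H_T\otimes T)\otimes_T(H_T\otimes A)\big)\cong J_T(A).$$
Both are identity correspondences.
\end{proof}

\subsection{The Baum-Connes property for discrete quantum groups}\label{sec.BC}

Let $\LL_\G\subset\KK^\G$ be the localizing subcategory generated by the objects $T\otimes B$, with $T$ finite dimensional and $B$ carrying the trivial action. Let $\NN_\G$ consist of the $A$ such that $J_T(A)$ is $KK$-contractible for all $T$. By Lemma \ref{lem.Elementary}, torsion actions suffice in both definitions. By \cite[Section 5]{AS}, there are only countably many $T$ up to isomorphism and the pair $(\LL_\G,\NN_\G)$ is complementary. So each $A$ lies in a unique triangle $L(A)\to A\to N(A)$ with $L(A)\in\LL_\G$ and $N(A)\in\NN_\G$. The \emph{assembly map} is $\eta_A:K_*(L(A))\to K_*(A)$.

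\begin{defi}
We say that $\wh\G$ satisfies the Baum-Connes property with coefficients in $A$ (or in $A_0$, if $A=\wh\G\ltimes_rA_0$) when $\eta_A$ is bijective, that is, when $K_*(N(A))=0$. It satisfies the Baum-Connes property if this holds for all $A$. It satisfies the strong Baum-Connes property if $\LL_\G=\KK^\G$.
\end{defi}

For torsion-free $\wh\G$ these are the definitions of \cite{M1}. We shall need the larger class
$$\NN^0_\G:=\{A\mid K_*(J_T(A))=0\text{ for all }T\}=\{A\mid KK^\G_*(T,A)=0\text{ for all }T\}.$$
The following is a quantum form of the going-down principle of \cite{CEO}.

\begin{pro}\label{pro.Vanishing}
$\wh\G$ satisfies the Baum-Connes property if and only if $K_*(A)=0$ for all $A\in\NN^0_\G$.
\end{pro}
\begin{proof}
The condition is sufficient because $\NN_\G\subset\NN^0_\G$. For the converse, let $\mathscr B$ be the localizing subcategory generated by the finite dimensional $\G$-$C^*$-algebras. The countably many functors $KK^\G_*(T,\cdot)$ have countable values and commute with countable direct sums. So $(\mathscr B,\NN^0_\G)$ is complementary \cite[Theorem 3.16]{Me1}, and the projection $N^0$ onto $\NN^0_\G$ commutes with countable direct sums.

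Given $B\in\KK$, choose a triangle $B_0\to B\to B_1$ with $B_0$ in the bootstrap class and $K_*(B_1)=0$. Then $T\otimes B_0\in\mathscr B$. Also $T\otimes B_1\in\NN^0_\G$, because $J_S(T\otimes B_1)=J_S(T)\otimes B_1$ and $J_S(T)$ is elementary. Thus $N^0(T\otimes B)=T\otimes B_1$ has zero $K$-theory, and therefore $K_*\circ N^0$ vanishes on $\LL_\G$.

If $A\in\NN^0_\G$, then $L(A)\in\LL_\G\cap\NN^0_\G$, so $K_*(L(A))=K_*(N^0L(A))=0$. If $\eta_A$ is bijective, then $K_*(A)=0$.
\end{proof}

We use two facts about the classical assembly map of a countable group $\Gamma$.
\begin{enumerate}[(C1)]
\item The map $\mu^\Gamma$ is a natural transformation of homological functors on $\KK^\Gamma$ that commute with countable direct sums. It is bijective on algebras induced from finite subgroups. It is bijective for all coefficients if and only if $K_*(\Gamma\ltimes_rD)=0$ whenever $D$ is $KK^\Lambda$-contractible for all finite $\Lambda<\Gamma$ \cite{MN1}.
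\item If $K_*(\Lambda\ltimes B)=0$ for all finite cyclic $\Lambda<\Gamma$, then $K_*^{top}(\Gamma;B)=0$. Indeed, the vanishing extends to all finite $\Lambda$ by \cite[Corollary 3.4]{MNa}, which rests on \cite{AK}, and then \cite[Theorem 9.3]{MN1} applies.
\end{enumerate}

\subsection{Discrete quantum subgroups}

Let $\wh\HH<\wh\G$. For a $\G$-$C^*$-algebra $A$ put $A|_\HH:=\delta^{-1}(A\otimes C(\HH))$. The Haar-preserving expectation $C(\G)\to C(\HH)$ induces a conditional expectation of $A$ onto $A|_\HH$. So $A|_\HH$ is the closed span of the spectral subspaces indexed by $\Irr(\HH)$, and it is an $\HH$-$C^*$-algebra. Define
$$R(A)=R_\HH(A):=(\K(H_\G)\otimes A)|_\HH .$$
This algebra contains $J_\C(A)$ non-degenerately. Hence $R$ preserves full corners and gives a triangulated functor $\KK^\G\to\KK^\HH$.

The functor $R$ is Baaj-Skandalis dual to restriction. Indeed, if $A=\wh\G\ltimes_rA_0$, then $A|_\HH=\wh\HH\ltimes_rA_0$ is a corner of $R(A)$. This corner is full because $A_0=A^\G$ is a full corner of $J_\C(A)\cong\K\otimes A_0$.

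\begin{lem}\label{lem.Subgroups}
The following properties hold.
\begin{enumerate}[i)]
\item $R$ maps $\LL_\G$, $\NN_\G$, $\NN^0_\G$ into $\LL_\HH$, $\NN_\HH$, $\NN^0_\HH$, respectively.
\item Every $\HH$-$C^*$-algebra $A$ is a direct summand of $R(A)$ in $\KK^\HH$.
\item $\NN^0_\HH\subset\NN^0_\G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $R(T\otimes B)=R(T)\otimes B$ with $R(T)$ elementary, so Lemma \ref{lem.Elementary} gives the first inclusion. If $V$ is a representation of $\HH$, then $(\K(V)\otimes C)|_\HH=\K(V)\otimes C|_\HH$ for every $\G$-$C^*$-algebra $C$. Since $H_\HH\otimes H_\G\cong H_\G$, we get $J_S^\HH(R(A))\cong J_S^\G(A)$ for every finite dimensional $\HH$-$C^*$-algebra $S$. This gives the other two inclusions.

(ii) Write $H_\G=H_\HH\oplus H'$, where $H'$ contains no irreducible representation of $\HH$. By Frobenius reciprocity, the off-diagonal corners of $\K(H_\G)\otimes A$ contain none either. So $\K(H_\HH)\otimes A$ is a direct summand of $R(A)$.

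(iii) Let $A\in\NN^0_\HH$ and let $T$ be a finite dimensional $\G$-$C^*$-algebra. Then $J^\G_T(A)$ is the inductive limit of its corners $\K^\G_T(X\otimes A)$, where $X\subset H_T$ runs over the finite dimensional submodules. It suffices to factor each of these inclusions through an algebra with zero $K$-theory.

Let $V:=\overline X$ be the conjugate representation and put $T':=\K(V)\otimes T$. By Morita equivalence, $\E\mapsto V\otimes\E$ is an equivalence from $T$-$A$-correspondences to $T'$-$A$-correspondences. If $X_j\subset X$ is irreducible, then the irreducible $T'$-module $V\otimes X_j$ has a non-zero invariant vector, so it embeds in $L^2(T')$. Every irreducible $T'$-module occurs infinitely often in $V\otimes H_T$. We can therefore enlarge $V\otimes X$ inside $V\otimes H_T$ to a submodule isomorphic to $L^2(T')\otimes H_\HH$. So our inclusion factors through $\K^\G_{T'}(\E)$, where $\E:=L^2(T')\otimes H_\HH\otimes A$.

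Put $S:=T'|_\HH$ and $\E_0:=L^2(S)\otimes H_\HH\otimes A$. Then $\E_0$ is the part of $\E$ with spectrum in $\Irr(\HH)$, so equivariant operators preserve it. Moreover $\E=T'\otimes_S\E_0$, where $T'$ is a Hilbert $S$-module through the expectation $T'\to S$. Restriction to $\E_0$ and $y\mapsto 1\otimes y$ are thus inverse isomorphisms between $\K^\G_{T'}(\E)$ and $J^\HH_S(A)$. The latter has zero $K$-theory.
\end{proof}

We recover a result of Martos \cite{M2}.

\begin{cor}\label{cor.Subgroups}
The Baum-Connes property and the strong Baum-Connes property pass to discrete quantum subgroups.
\end{cor}
\begin{proof}
For the first use (iii) and Proposition \ref{pro.Vanishing}. For the second use (i) and (ii).
\end{proof}

\section{\textsc{Quantum semi-direct product}}

A \emph{$\Gamma$-grading} of a compact quantum group $\F$ is a surjection $d:\Irr(\F)\to\Gamma$ such that $d(z)=d(x)d(y)$ whenever $z\subset x\otimes y$. For $\Lambda<\Gamma$, the set $d^{-1}(\Lambda)$ defines a discrete quantum subgroup $\wh\F_\Lambda<\wh\F$. A surjection of classical groups $\wh\F\to\Gamma$ is an example.

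Our main example is the semi-direct product $\F=\Gamma\ltimes\G$ of S.~Wang \cite{Wa}. Here $\Gamma$ acts on $\G$ by quantum automorphisms, $C(\F)=\Gamma\ltimes_rC(\G)$, and the canonical unitaries $u_\gamma$ are group-like. We have $\Irr(\F)=\Gamma\times\Irr(\G)$, the grading is the first projection, and $\F_\Lambda=\Lambda\ltimes\G$. Both $\Gamma$ and $\wh\G$ are discrete quantum subgroups of $\wh\F$.

\subsection{The Baum-Connes property}

Suppose first only that $\wh\Gamma$ is a closed quantum subgroup of $\F$. A grading provides one, through $u^x_{ij}\mapsto\delta_{ij}d(x)$. Every $\F$-$C^*$-algebra $A$ then has a reduced coaction of $\Gamma$, with homogeneous subspaces $A_g$. Put
$$\Psi(A):=\overline{\mathrm{span}}\{e_{g,h}\otimes a\mid g,h\in\Gamma,\ a\in A_{g^{-1}h}\}\subset\K(\ell^2\Gamma)\otimes A,$$
with $\Gamma$ acting by conjugation with $\lambda_\gamma\otimes1$. This is the crossed product by the coaction, and $\Psi:\KK^\F\to\KK^\Gamma$ is triangulated. Duality for coactions is the natural isomorphism
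\begin{equation}\label{eq.Duality}
\Gamma\ltimes_r\Psi(A)\cong\K(\ell^2\Gamma)\otimes A,\qquad(e_{g,h}\otimes a)u_\gamma\mapsto e_{g,\gamma^{-1}h}\otimes a .
\end{equation}
It preserves degrees if $e_{g,h}\otimes A_r$ is given degree $grh^{-1}$.

\begin{lem}\label{lem.Comparison}
If $K_*(\Lambda\ltimes\Psi(N(A)))=0$ for every finite cyclic $\Lambda<\Gamma$, then $\eta_A$ is isomorphic to the classical assembly map $\mu^\Gamma_{\Psi(A)}$.
\end{lem}
\begin{proof}
By (\ref{eq.Duality}) we have a commutative diagram
$$\xymatrix@C=15mm{K^{top}_*(\Gamma;\Psi(L(A)))\ar[r]\ar[d]_{\mu^\Gamma}&K^{top}_*(\Gamma;\Psi(A))\ar[d]^{\mu^\Gamma}\\K_*(L(A))\ar[r]^{\eta_A}&K_*(A).}$$
The top arrow is bijective by (C2). For the left arrow it is enough, by (C1), to show that $\Psi(T\otimes B)=\Psi(T)\otimes B$ is a direct sum of algebras induced from finite subgroups.

The algebra $\Psi(T)$ is elementary. For a simple summand $I$, let $Y$ be the non-empty set of $g\in\Gamma$ with $(e_{g,g}\otimes1)I\neq0$. If $g,h\in Y$, then $T_{g^{-1}h}\neq0$ because $I$ is simple. So $Y$ is finite. The stabilizer of $I$ preserves $Y$ under left translation, so it is finite as well.
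\end{proof}

\begin{theo}\label{theo.Graded}
Let $\F$ be $\Gamma$-graded and let $A$ be an $\F$-$C^*$-algebra. Suppose that $\wh\F_\Lambda$ satisfies the Baum-Connes property with coefficients in $R_{\F_\Lambda}(A)$ for every finite cyclic $\Lambda<\Gamma$. Then $\eta_A$ is isomorphic to $\mu^\Gamma_{\Psi(A)}$.
\end{theo}
\begin{proof}
For any $\F$-$C^*$-algebra $C$, the algebra $R_{\F_\Lambda}(C)$ is the part of $\K(H_\F)\otimes C$ with degrees in $\Lambda$. As a graded Hilbert space, $H_\F\cong\ell^2(\mathbb N)\otimes\ell^2\Gamma$. So (\ref{eq.Duality}) gives
$$R_{\F_\Lambda}(C)\cong\K\otimes(\Lambda\ltimes\Psi(C)).$$
By Lemma \ref{lem.Subgroups}(i) and uniqueness of triangles, $R_{\F_\Lambda}(N(A))\cong N(R_{\F_\Lambda}(A))$. This has zero $K$-theory by hypothesis. Now take $C=N(A)$ and apply Lemma \ref{lem.Comparison}.
\end{proof}

\begin{cor}\label{cor.Classical}
For a countable group $\Gamma$, the quantum and the classical assembly maps are isomorphic.
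\end{cor}
\begin{proof}
Take $\F=\wh\Gamma$. For $\Lambda$ finite cyclic, $\F_\Lambda=\wh\Lambda$ is a finite group and $K_*(A)=KK_*^{\wh\Lambda}(C(\wh\Lambda),A)$. This vanishes on $\NN_{\wh\Lambda}$, so the hypothesis of the theorem always holds.
\end{proof}

\begin{theo}\label{theo.Semi}
Let $\F=\Gamma\ltimes\G$ be any quantum semi-direct product.
\begin{enumerate}[i)]
\item Let $A_0$ be an $\wh\F$-$C^*$-algebra. Suppose that the dual of $\Lambda\ltimes\G$ satisfies the Baum-Connes property with coefficients in $A_0$ for every finite cyclic $\Lambda<\Gamma$. Then the assembly map of $\wh\F$ with coefficients in $A_0$ is isomorphic to that of $\Gamma$ with coefficients in $\wh\G\ltimes_rA_0$.
\item $\wh\F$ satisfies the Baum-Connes property if and only if $\Gamma$ satisfies it and the dual of $\Lambda\ltimes\G$ satisfies it for every finite cyclic $\Lambda<\Gamma$.
\end{enumerate}
\end{theo}
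\begin{proof}
(i) Put $A:=\wh\F\ltimes_rA_0$. Its part of degree $e$ is $B:=\wh\G\ltimes_rA_0$, and the $u_\gamma$ are unitary multipliers of degree $\gamma$. So $A=\Gamma\ltimes_rB$, which is the associativity isomorphism of \cite{M1}. Hence $\Psi(A)\cong\K(\ell^2\Gamma)\otimes B$ is equivariantly Morita equivalent to $B$. Since $R$ corresponds to restriction, Theorem \ref{theo.Graded} applies.

(ii) Sufficiency follows from (i), and necessity from Corollaries \ref{cor.Subgroups} and \ref{cor.Classical}.
\end{proof}

The trivial group counts as cyclic. So for torsion-free $\Gamma$ the condition in (ii) is just the property for $\Gamma$ and $\wh\G$, whatever the torsion of $\wh\G$.

\subsection{Torsion phenomena}

\begin{theo}\label{theo.Zp}
Let $p$ be a prime and $F$ the compact group of $p$-th roots of unity. Then $\LL_F\neq\KK^F$. Equivalently, there is an $F$-$C^*$-algebra $A$ which is not $KK^F$-contractible, although $A$ and $F\ltimes A$ are $KK$-contractible.
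\end{theo}
\begin{proof}
An action of $F$ on a matrix algebra is inner, so the torsion actions of $F$ are $\C$ and $C(F)$. Thus $\LL_F$ is generated by the objects $B$ and $C(F)\otimes B$ with $B$ trivial. The class $\NN_F$ consists of the $A$ such that $A$ and $F\ltimes A$ are $KK$-contractible, so the two statements are equivalent. We construct a non-zero homological functor that vanishes on $\LL_F$.

\emph{Step 1: a group.} Take a cocompact arithmetic lattice in $Sp(2,1)$. After passing to finite index we may embed it in some $GL_n(\Z)$. Its congruence subgroups $\Pi_k$ of level $p^k$, $k\geq2$, are torsion-free and have trivial intersection, and each $\Pi_k/\Pi_{k+1}$ is an abelian group of exponent dividing $p$. So one of them, $\Pi$, admits a surjection $\phi:\Pi\to\Z/p$. The group $\Pi$ is infinite, torsion-free and hyperbolic, and has property (T). In particular its non-trivial conjugacy classes are infinite.

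Let $\pi$ be the representation of $C^*_r(\Pi)\otimes_{\max}C^*_r(\Pi)$ on $\ell^2\Pi$ given by $\pi(\lambda_g\otimes\lambda_h)\delta_k=\delta_{gkh^{-1}}$. Hyperbolic groups have the Akemann-Ostrand property (\cite{Sk}, \cite[Chapter 15]{BO}): $\pi$ maps the kernel of the quotient map onto the minimal tensor product into $\K(\ell^2\Pi)$.

\emph{Step 2: a functor.} Let $D$ be $C^*_r(\Pi)$ with the action $z\cdot\lambda_g=z^{-\phi(g)}\lambda_g$ of $F$. For an $F$-$C^*$-algebra $(A,\alpha)$, give
$$Z(A):=\ker(A\otimes_{\max}D\to A\otimes D)$$
the diagonal action. Then $Z$ is a triangulated functor, and $\mathcal H(A):=K^F_*(Z(A))\otimes\mathbb Q$ is homological and commutes with countable direct sums.

Since $F$ is abelian, each $\alpha_z$ is an equivariant automorphism, natural in $A$. Also $\mathcal H(A)$ is a module over the representation ring $R(F)$. So $\mathcal H$ carries two commuting natural idempotents
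$$P:=\frac1p\sum_{z\in F}\mathcal H(\alpha_z),\qquad Q:=\frac1p[\ell^2F].$$
The direct summand $\mathcal H':=(1-P)(1-Q)\mathcal H$ is again homological and commutes with countable direct sums. For a trivial action we have $P=1$. For $A=C(F)\otimes B$ we have $Z(A)=C(F)\otimes Z(B)$. On its equivariant $K$-theory $R(F)$ acts through the dimension, so $Q=1$. Hence $\mathcal H'$ vanishes on $\LL_F$.

\emph{Step 3: a non-zero class.} Let $A$ be $C^*_r(\Pi)$ with $\alpha_z(\lambda_g)=z^{\phi(g)}\lambda_g$. Let $F$ act on $\ell^2\Pi$ by $z\cdot\delta_k=z^{\phi(k)}\delta_k$. Then $\pi:Z(A)\to\K(\ell^2\Pi)$ is equivariant and induces an $R(F)$-linear map $\pi_*:\mathcal H_0(A)\to R(F)\otimes\mathbb Q$.

Let $q\in A\otimes_{\max}D$ be the image of the Kazhdan projection of $C^*(\Pi)$ under $g\mapsto\lambda_g\otimes\lambda_g$. It is $F$-invariant. It lies in $Z(A)$, because $\lambda\otimes\lambda$ has no invariant vectors. The operator $\pi((\alpha_z\otimes1)(q))$ is the projection onto the vectors $\xi\in\ell^2\Pi$ with
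$$z^{\phi(g)}\xi(g^{-1}kg)=\xi(k)\qquad(g,k\in\Pi).$$
For such $\xi$ the function $|\xi|$ is conjugation invariant, so $\xi\in\C\delta_e$. The projection therefore has range $\C\delta_e$ if $z=1$, and is zero otherwise. Consequently
$$\pi_*\big((1-P)(1-Q)[q]\big)=\Big(1-\frac1p\Big)\Big(1-\frac1p[\ell^2F]\Big)\neq0 ,$$
and $A\notin\LL_F$.
\end{proof}

\begin{cor}\label{cor.StrongFails}
The strong Baum-Connes property fails for every discrete quantum group containing a non-trivial finite group. It also fails for the dual of every disconnected compact group.
\end{cor}
\begin{proof}
Since $\wh F\cong\Z/p$, the first claim follows from Corollary \ref{cor.Subgroups}. A disconnected compact group $G$ has a non-trivial finite quotient $G'$, and $\wh{G'}<\wh G$. Choose $F<G'$ of prime order. Restriction maps $\LL_{G'}$ into $\LL_F$, and every $F$-$C^*$-algebra $A$ is a direct summand of the restriction of $\Ind_F^{G'}A$. So $\LL_{G'}\neq\KK^{G'}$, and Corollary \ref{cor.Subgroups} applies again.
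\end{proof}

\begin{rem}
The classical strong property of \cite{MN1} allows as generators all algebras induced from finite subgroups, and so holds trivially for finite groups. It agrees with the quantum one for torsion-free groups. The corollary shows that it is a different notion otherwise, in contrast with Corollary \ref{cor.Classical}.
\end{rem}

\begin{rem}
Meyer and Nadareishvili \cite{MNa} ask whether an action of a finite group lies in the equivariant bootstrap class as soon as its crossed products by all cyclic subgroups are $KK$-equivalent to commutative algebras. For $F$ that class is generated by $\C$ and $C(F)$, so a non-zero object of $\NN_F$ is a counterexample. We make no claim about nuclear algebras.
\end{rem}

\subsection{The strong Baum-Connes property}

\begin{pro}\label{pro.StrongGraded}
Let $\F$ be graded by a torsion-free group $\Gamma$. If $\Gamma$ and $\wh\F_{\{e\}}$ satisfy the strong Baum-Connes property, then so does $\wh\F$.
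\end{pro}
\begin{proof}
Fix an $\F$-$C^*$-algebra $A$. For a $\Gamma$-$C^*$-algebra $D$ put
$$D\boxtimes A:=\overline{\mathrm{span}}\{xu_g\otimes a\mid x\in D,\ g\in\Gamma,\ a\in A_g\}\subset(\Gamma\ltimes_rD)\otimes A.$$
Each $A_g$ is a closed span of spectral subspaces, so $\F$ acts on $D\boxtimes A$ through the second factor. We obtain a triangulated functor $\cdot\boxtimes A:\KK^\Gamma\to\KK^\F$, compatible with countable direct sums, with $\C\boxtimes A\cong A$. By hypothesis, $\C$ lies in the localizing subcategory of $\KK^\Gamma$ generated by the objects $c_0(\Gamma)\otimes B$. It therefore suffices to show that $C:=c_0(\Gamma)\boxtimes A$ belongs to $\LL_\F$.

Since $\Gamma\ltimes_rc_0(\Gamma)=\K(\ell^2\Gamma)$, we may identify $C$ with $\Psi(A)$, on which $\F$ acts through $A$ only. The projections $p_g:=e_{g,g}\otimes1\in M(C)$ are invariant, and $p_gCp_h$ has degree $g^{-1}h$. Choose a non-zero representation $V_g$ of $\F$ of degree $g$ for each $g$. Then $\E:=\bigoplus_gV_g\otimes p_gC$ is a full equivariant Hilbert $C$-module. The algebra $\K(\E)$ is spanned by the spaces $\K(V_h,V_g)\otimes p_gCp_h$, which have degree $g(g^{-1}h)h^{-1}=e$. So $C$ is equivariantly Morita equivalent to an $\F_{\{e\}}$-$C^*$-algebra. By hypothesis the latter lies in $\LL_{\F_{\{e\}}}$, hence in $\LL_\F$.
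\end{proof}

\begin{theo}\label{theo.Strong}
The dual of $\Gamma\ltimes\G$ satisfies the strong Baum-Connes property if and only if $\Gamma$ is torsion-free and both $\Gamma$ and $\wh\G$ satisfy the strong Baum-Connes property.
\end{theo}
\begin{proof}
Sufficiency is Proposition \ref{pro.StrongGraded}. Necessity follows from Corollaries \ref{cor.Subgroups} and \ref{cor.StrongFails}.
\end{proof}

\section{\textsc{Compact bicrossed product}}

\subsection{Duals of compact groups}

As in \cite{MN2}, the main point is to decompose the flag manifold. We need a decomposition compatible with an outer automorphism. For topologically cyclic groups, where the flag manifold is a point, see \cite[Theorem 3.17]{DEM}.

Let $G_s$ be a simply connected compact Lie group, acted on by a finite cyclic group $\Lambda$. Then $\Lambda$ acts on the variety $X$ of Borel subalgebras of the complexified Lie algebra. A generator has holomorphic Lefschetz number $1$, so $\Lambda$ fixes a point of $X$. Hence $\Lambda$ preserves a maximal torus $T_s$ and a system of positive roots. It permutes the fundamental weights $\varpi_i$ and acts on the Weyl group $W$.

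Let $\rho:=\sum_i\varpi_i$, let $\ell$ be the length on $W$, and let $h$ be the pairing of a weight with the sum of the positive coroots. For $w\in W$ put
$$D(w):=\{i\mid\ell(s_iw)<\ell(w)\},\qquad\rho_w:=\sum_{i\in D(w)}\varpi_i,$$
$$\lambda_w:=w^{-1}\rho_w,\qquad\mu_w:=w^{-1}(\rho-\rho_w).$$
The $\lambda_w$ are Steinberg's weights \cite{St}, and both families are $\Lambda$-equivariant. The following triangularity goes back to S.~G.~Hulsurkar \cite{Hu}.

\begin{lem}\label{lem.Triangular}
If $v\neq w$ and $\lambda_w+\mu_v$ is regular, then $(h(\rho_w),-\ell(w))>(h(\rho_v),-\ell(v))$ in the lexicographic order.
\end{lem}
\begin{proof}
Write $u(\lambda_w+\mu_v)=\rho+\nu$ with $u\in W$ and $\nu$ dominant. On a Weyl orbit, $h$ attains its maximum only at the dominant element. So
$$h(\rho)+h(\nu)\leq h(\rho_w)+h(\rho-\rho_v),$$
and $h(\rho_w)\geq h(\rho_v)$. If equality holds, then $\nu=0$, $u\lambda_w=\rho_w$ and $u\mu_v=\rho-\rho_v$. It follows that $\rho_w=\rho_v$, so that $D(w)=D(v)=:D$. It also follows that $u\in W_{D^c}\,w\cap W_D\,v$, where $W_D$ denotes the parabolic subgroup. Now $w$ is the unique shortest element of the first coset and $v$ the unique longest element of the second. Hence $\ell(w)\leq\ell(u)\leq\ell(v)$, with equality throughout only if $w=v$.
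\end{proof}

\begin{lem}\label{lem.Flag}
Let $G:=G_s\rtimes\Lambda$ act on $W$ through $\Lambda$. Then $C(X)\cong C(W)$ in $\KK^G$.
\end{lem}
\begin{proof}
Let $\mathcal O(\lambda)$ be the holomorphic line bundle on $X$ attached to a weight $\lambda$, normalized so that dominant weights have sections. The family $(\mathcal O(\lambda_w))_w$ is a $G$-equivariant line bundle on $W\times X$. Its sections define $a\in KK^G(C(W),C(X))$. The Dolbeault operators twisted by the family $(\mathcal O(\mu_v-\rho))_v$ define $b\in KK^G(C(X),C(W))$.

The ring $KK^G(C(W),C(W))$ is $K^0_G(W\times W)$ under convolution, and $b\circ a$ is the virtual bundle whose fibre at $(w,v)$ is
$$\sum_j(-1)^jH^j(X,\mathcal O(\lambda_w+\mu_v-\rho)).$$
By the Borel-Weil-Bott theorem, all these spaces vanish unless $\lambda_w+\mu_v$ is regular. Since $\lambda_w+\mu_w=w^{-1}\rho$, the fibre at $(w,w)$ is plus or minus a line. By Lemma \ref{lem.Triangular}, $b\circ a$ is triangular with invertible diagonal, hence invertible. So $a$ has a left inverse $b'$.

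Restrict to $G_1:=T_s\rtimes\Lambda$. The union of the Bruhat cells of dimension $k$ is a $G_1$-equivariant complex vector bundle over $W_k:=\{w\mid\ell(w)=k\}$, through the exponential map. By the Thom isomorphism, $C(X)$ is an iterated extension of the $C(W_k)$ in $\KK^{G_1}$. The connecting maps vanish, since $KK_1^{G_1}(C(Y),C(Y'))=K^1_{G_1}(Y\times Y')=0$ for finite $G_1$-sets $Y,Y'$. Thus $C(X)\cong C(W)$ in $\KK^{G_1}$.

The endomorphism ring $K^0_{G_1}(W\times W)$ of this object is a finitely generated module over the Noetherian ring $R(G_1)$ \cite{Se}. In such a ring one-sided inverses are two-sided. So $a\circ b'=1$ in $\KK^{G_1}$.

Finally, the untwisted Dolbeault operator on $X=G/G_1$ has index $1\in R(G)$, so $\C$ is a retract of $C(X)$ in $\KK^G$. Since $\Ind_{G_1}^G\mathrm{Res}\cong C(X)\otimes\,\cdot\,$, restriction to $G_1$ is faithful. Hence $a\circ b'=1$ in $\KK^G$.
\end{proof}

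\begin{theo}\label{theo.Compact}
Let $G$ be a compact group and $A\in\NN^0_G$. Then $K_*(\Lambda\ltimes A)=0$ for every finite cyclic subgroup $\Lambda<G$. In particular, $\wh G$ satisfies the Baum-Connes property.
\end{theo}
\begin{proof}
The last assertion is the case $\Lambda=\{e\}$, by Proposition \ref{pro.Vanishing}.

\emph{Step 1: reduction to Lie groups.} Choose decreasing closed normal subgroups $Q_n$ with trivial intersection such that $G/Q_n$ is a Lie group and $Q_n\cap\Lambda=\{e\}$. The algebra $\K(H_G)\otimes A$ is the inductive limit of its subalgebras of $Q_n$-fixed points. These are the $R_{G/Q_n}(A)$, which lie in $\NN^0_{G/Q_n}$ by Lemma \ref{lem.Subgroups}(i). By continuity of $K$-theory we may assume that $G$ is a Lie group.

\emph{Step 2: a convenient cover.} The class $\NN^0$ is preserved by restriction to an open subgroup $U$, because $KK^U(T,A)=KK^G(\Ind_U^GT,A)$. By Lemma \ref{lem.Subgroups}(iii) it is also preserved by pull-back along a surjection of compact groups.

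Let $G^0$ be the identity component, $Z$ its connected centre, and $G_s$ the universal cover of $[G^0,G^0]$. The group $\Lambda$ acts on these by conjugation. Let it act on $Z':=\prod_{t\in\Lambda}Z$ by permuting the factors. The map $(z_t)\mapsto\prod_ttz_tt^{-1}$ is an equivariant surjection $Z'\to Z$. So $(G_s\times Z')\rtimes\Lambda$ maps onto the open subgroup $G^0\Lambda$, by the identity on $\Lambda$. We may thus assume
$$G=(G_s\times Z')\rtimes\Lambda .$$
Using the fundamental weights as coordinates on $T_s$, we identify the maximal torus $T_s\times Z'$ with $\T^I$, where $\Lambda$ acts by permuting the finite set $I$.

\emph{Step 3: descent to the torus.} Let $\Lambda'<\Lambda$ and $G':=(G_s\times Z')\rtimes\Lambda'$. Then $X=G'/(\T^I\rtimes\Lambda')$. Lemma \ref{lem.Flag}, pulled back to $G'$, gives
$$K_*^{\T^I\rtimes\Lambda'}(A)=K_*^{G'}(C(X)\otimes A)\cong K_*^{G'}(C(W)\otimes A)=KK_*^{G'}(C(W),A)=0 .$$

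\emph{Step 4: removing the torus.} For $J\subset I$ and $\Lambda'<\Lambda$ preserving $J$, the group $\T^I\rtimes\Lambda'$ acts linearly on $\C^J$. We prove by induction on $|J|$ that, for all such $\Lambda'$,
$$K_*^{\T^I\rtimes\Lambda'}(C(\T^J)\otimes A)=0.$$
Let $Y_k$ be the set of points of the closed unit polydisc in $\C^J$ with at least $k$ coordinates of modulus one. Since $Y_0$ is equivariantly contractible, $C(Y_0)\otimes A$ has zero equivariant $K$-theory by Step 3.

For $k<|J|$, the set $Y_k\setminus Y_{k+1}$ is equivariantly homeomorphic to the disjoint union of the spaces $\T^{J'}\times\C^{J\setminus J'}$ with $J'\subset J$, $|J'|=k$. By the Thom isomorphism, an orbit of such subsets $J'$ contributes $K_*^{\T^I\rtimes\Lambda''}(C(\T^{J'})\otimes A)$, where $\Lambda''$ is the stabilizer of $J'$ in $\Lambda'$. This is zero by induction. The six-term exact sequences now carry the vanishing from $Y_0$ to $Y_{|J|}=\T^J$.

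For $J=I$ and $\Lambda'=\Lambda$ we have $\T^I=(\T^I\rtimes\Lambda)/\Lambda$, and the claim reads $K_*^\Lambda(A)=0$.
\end{proof}

\subsection{The Baum-Connes property}

Let $(\Gamma,G)$ be a matched pair. Thus $\Gamma$ is a discrete subgroup and $G$ a compact open subgroup of a locally compact group $\Omega=\Gamma G$, with $\Gamma\cap G=\{e\}$. For $\omega\in\Omega$ and $g\in\Gamma$ write
$$\omega g=(\omega\tr g)\,\omega|_g,\qquad\omega\tr g\in\Gamma,\quad\omega|_g\in G.$$
Let $1_{r,g}\in C(G)$ be the characteristic function of $\{k\mid k\tr g=r\}$. Up to isomorphism, the bicrossed product $\F=\Gamma\bowtie G$ of \cite{FMP} is given by $C(\F)=\Gamma\ltimes_rC(G)$, with $(u_gfu_g^*)(k)=f(k|_g)$ and
$$\Delta(f)(k,k')=f(kk'),\qquad\Delta(u_g)=\sum_ru_r\otimes1_{r,g}u_g .$$
We have $\wh G<\wh\F$. The map $fu_g\mapsto f(e)g$ makes $\wh\Gamma$ a closed quantum subgroup of $\F$, so $\Psi$ and Lemma \ref{lem.Comparison} are available. In general $\F$ is not graded in this way and $\Gamma$ is not a subgroup of $\wh\F$.

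The next result is a special case of Kitamura's duality \cite{Ki}. We give the formulas in our setting.

\begin{pro}\label{pro.Kitamura}
The action of $\Gamma$ on $\Psi(A)$ extends naturally to $\Omega$. For an $\Omega$-$C^*$-algebra $B$, the algebra $\Phi(B):=\Gamma\ltimes_rB$ is naturally an $\F$-$C^*$-algebra. The functors $\Psi$ and $\Phi$ are inverse equivalences between $\KK^\F$ and $\KK^\Omega$.
\end{pro}
\begin{proof}
For $a\in A_g$ we have $\delta(a)=F_a(1\otimes u_g)$ with $F_a\in C(G,A)$. Put $k\cdot a:=F_a(k)$. Coassociativity says that this is an action of $G$ on $\bigoplus_gA_g$ with $k\cdot A_g=A_{k\tr g}$. Since $\delta$ is a $*$-homomorphism,
$$k\cdot(ab)=(k\cdot a)(k|_g\cdot b),\qquad(k\cdot a)^*=k|_g\cdot a^*\qquad(a\in A_g).$$
We also have $(\omega|_g)|_{g^{-1}h}=\omega|_h$ and $(\omega\omega')|_g=\omega|_{\omega'\tr g}\,\omega'|_g$. Hence
$$\omega(e_{g,h}\otimes a):=e_{\omega\tr g,\,\omega\tr h}\otimes\omega|_g\cdot a$$
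defines an action of $\Omega$ by $*$-automorphisms on the union of the finite matrix corners of $\Psi(A)$. These corners are $C^*$-algebras, so the action is isometric and extends to a continuous action on $\Psi(A)$.

For $\Phi(B)$ put $\delta(b):=(k\mapsto k(b))\in B\otimes C(G)$ and $\delta(u_g):=\sum_ru_r\otimes1_{r,g}u_g$. This pair is covariant. It intertwines the canonical faithful expectations onto $B$ and onto $B\otimes C(G)$, so it defines an injective action on the reduced crossed product. In the above notation, $k\cdot(bu_g)=k(b)u_{k\tr g}$.

Both constructions descend to the Kasparov categories. The map $e_{g,h}\otimes b\mapsto e_{g,h}\otimes u_g^*bu_h$ is an $\Omega$-equivariant isomorphism $\K(\ell^2(\Omega/G))\otimes B\to\Psi\Phi(B)$.

In the other direction, give $\ell^2\Gamma$ the representation $\sum_{r,g}e_{r,g}\otimes1_{r,g}u_g$ of $\F$. On an element of degree $\gamma$ of $\K(\ell^2\Gamma)\otimes A$, the resulting action is
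$$k\cdot(e_{g,m}\otimes a)=e_{k\tr g,\;k|_\gamma\tr m}\otimes k|_g\cdot a.$$
Since $k\tr(\gamma m)=(k\tr\gamma)(k|_\gamma\tr m)$, the isomorphism (\ref{eq.Duality}) from $\Phi\Psi(A)$ onto $\K(\ell^2\Gamma)\otimes A$ is $\F$-equivariant.
\end{proof}

\begin{theo}\label{theo.Bicrossed}
Let $\F=\Gamma\bowtie G$ be any compact bicrossed product.
\begin{enumerate}[i)]
\item For every $\F$-$C^*$-algebra $A$, the map $\eta_A$ is isomorphic to $\mu^\Gamma_{\Psi(A)}$.
\item $\wh\F$ satisfies the Baum-Connes property if and only if $\Gamma$ does.
\item $\wh\F$ satisfies the strong Baum-Connes property if and only if $G$ is connected, $\Gamma$ is torsion-free, and $\Gamma$ satisfies the strong Baum-Connes property.
\end{enumerate}
\end{theo}
\begin{proof}
A finite subgroup $\Lambda<\Gamma$ normalizes $\bigcap_{g\in\Lambda}gGg^{-1}$, so it lies in a compact open subgroup $U<\Omega$.

(i) Let $\Lambda$ be finite cyclic, and let $S$ be a finite dimensional $U$-$C^*$-algebra. As $\Gamma$ acts on $\Omega/U$ with finite stabilizers, $\Phi(\Ind_U^\Omega S)$ is elementary. By Lemma \ref{lem.Elementary} it belongs to $\LL_\F$. Induction from an open subgroup is left adjoint to restriction \cite{MN1}, so
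$$KK^U_*(S,\Psi(N(A)))=KK_*^\Omega(\Ind_U^\Omega S,\Psi(N(A)))=KK_*^\F(\Phi(\Ind_U^\Omega S),N(A))=0.$$
Thus $\Psi(N(A))\in\NN^0_U$, and $K_*(\Lambda\ltimes\Psi(N(A)))=0$ by Theorem \ref{theo.Compact}. Lemma \ref{lem.Comparison} applies.

(ii) Sufficiency follows from (i). Conversely, suppose that $\wh\F$ has the property. By (i) and Proposition \ref{pro.Kitamura}, $\mu_B^\Gamma$ is bijective for every $\Omega$-$C^*$-algebra $B$. Let $D$ be a $\Gamma$-$C^*$-algebra that is $KK^\Lambda$-contractible for all finite $\Lambda<\Gamma$, and put $B:=\Ind_\Gamma^\Omega D$.

A compact open subgroup $U$ has finitely many orbits on the compact space $\Omega/\Gamma$. So the restriction of $B$ to $U$ is a finite sum of algebras induced from conjugates of $D$ over the finite groups $U\cap\omega\Gamma\omega^{-1}$. It is therefore $KK^U$-contractible. By (C2) we get $K^{top}_*(\Gamma;B)=0$, and hence $K_*(\Gamma\ltimes_rB)=0$.

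Green's imprimitivity theorem gives Morita equivalences
$$\Gamma\ltimes_rB\sim\Omega\ltimes_r(C(\Omega/\Gamma)\otimes B),\qquad\Gamma\ltimes_rD\sim\Omega\ltimes_rB.$$
Since $B$ is a $C(\Omega/\Gamma)$-algebra, the maps $b\mapsto1\otimes b$ and $f\otimes b\mapsto fb$ make it an $\Omega$-equivariant retract of $C(\Omega/\Gamma)\otimes B$. So $K_*(\Gamma\ltimes_rD)=0$, and (C1) applies.

(iii) If $\wh\F$ has the strong property, then so has $\wh G$, and $G$ is connected by Corollary \ref{cor.StrongFails}. A connected $G$ acts trivially on the discrete set $\Omega/G$, so $\F$ is a semi-direct product $\Gamma\ltimes G$. Its dual $\wh G$ has the strong property by \cite{MN2}. The claim now follows from Theorem \ref{theo.Strong}.
\end{proof}

\section{\textsc{Quantum direct product}}

Proposition \ref{pro.Vanishing} lets us treat the two factors one at a time, with no K\"unneth hypothesis.

\begin{theoSec}\label{theo.Direct}
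Let $\F=\G\times\HH$ be any quantum direct product. Then $\wh\F$ satisfies the Baum-Connes property if and only if $\wh\G$ and $\wh\HH$ do.
\end{theoSec}
\begin{proof}
Necessity is Corollary \ref{cor.Subgroups}. Conversely, let $A\in\NN^0_\F$, viewed as an algebra with commuting actions of $\G$ and $\HH$. Let $T$ be a finite dimensional $\G$-$C^*$-algebra. The expectation (\ref{eq.Expectation}) commutes with the action of $\HH$ on $A$, so $J^\G_T(A)$ is an $\HH$-$C^*$-algebra. For every finite dimensional $\HH$-$C^*$-algebra $S$,
$$J^\HH_S(J^\G_T(A))=J^\F_{S\otimes T}(A),$$
because both sides consist of the elements of $\K(H_S\otimes H_T)\otimes A$ that are invariant under $\G$ and $\HH$ and commute with $S$ and $T$. Hence $J^\G_T(A)\in\NN^0_\HH$. Proposition \ref{pro.Vanishing} for $\wh\HH$ gives $K_*(J^\G_T(A))=0$. As $T$ was arbitrary, $A\in\NN^0_\G$, and the same proposition for $\wh\G$ gives $K_*(A)=0$.
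\end{proof}

A similar argument applies to extensions whose quotient is a genuine quantum group. A closed quantum subgroup $\mathbb K<\F$ is \emph{normal} if every irreducible representation of $\F$ is either trivial on $\mathbb K$ or has no non-zero $\mathbb K$-invariant vector. Those of the first kind define $\wh\HH<\wh\F$, and $\wh\F$ is then an extension with kernel $\wh\HH$ and quotient $\wh{\mathbb K}$.

\begin{theoSec}\label{theo.Extension}
In this situation, suppose that $\wh{\mathbb K}$ is torsion-free. If $\wh\HH$ and $\wh{\mathbb K}$ satisfy the Baum-Connes property, then so does $\wh\F$.
\end{theoSec}
\begin{proof}
Let $A\in\NN^0_\F$. By normality, $C|_\HH=C^{\mathbb K}$ for every $\F$-$C^*$-algebra $C$. The restriction of $H_\F$ to $\mathbb K$ is isomorphic to $H_{\mathbb K}$, so $R_\HH(A)\cong J_\C^{\mathbb K}(A)$. This algebra lies in $\NN^0_\HH$ by Lemma \ref{lem.Subgroups}(i), so its $K$-theory vanishes by Proposition \ref{pro.Vanishing}. Since $\wh{\mathbb K}$ is torsion-free, this says that $A\in\NN^0_{\mathbb K}$. Applying the proposition once more, we get $K_*(A)=0$.
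\end{proof}

\end{document}
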